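\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\DeclareMathOperator*{\esssup}{ess-sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Global Existence for a Prion Equation]{A Short Proof of Global Existence for \\ a Prion Equation with Polymer Joining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prions, polymer joining, classical and weak solutions, change of time.}

\begin{abstract}
Leis and Walker showed that a model of prion proliferation with polymer joining has a unique global classical solution if the reaction rates are bounded, and a global weak solution for a class of unbounded rates. We give short proofs of both results under weaker hypotheses. A change of time makes the problem semilinear, so that no evolution operators are needed. For unbounded rates, one linear estimate with the weight $y^2/(y+R)$ controls all contributions of large polymers. We also correct one point of the original statement by determining the rates for which the monomer component of the weak solution can be required to be of class $C^1$.
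\end{abstract}
\maketitle

\section{Introduction}

In the theory of nucleated polymerization, an infectious prion is a chain of misfolded proteins whose length $y$ exceeds a threshold $y_0>0$. Such a chain grows by capturing monomers, breaks into two pieces, or merges with another chain. Pieces below the threshold return to the pool of monomers. The model of Greer, van den Driessche, Wang, and Webb \cite{GvDWW07} describes the amount $v(t)$ of monomers and the density $u(t,y)$ of polymers of length $y\in Y:=(y_0,\infty)$. With the notation $\la\varphi,f\ra:=\int_Y\varphi f\,\rd y$ it reads
\begin{align}
v'&=\lambda-\gamma v-V\la\tau,u\ra+\la b,u\ra\,,\label{eqv}\\
\partial_tu+V\partial_y(\tau u)&=F[u]:=L[u]+Q[u,u]\,,\label{equ}\\
u(t,y_0)&=0\,,\qquad v(0)=v^0\,,\qquad u(0)=u^0\,,\label{AW}
\end{align}
where
\[
V(t):=\frac{v(t)}{1+\nu\la y,u(t)\ra}\,,\qquad b(y):=2\beta(y)\int_0^{y_0}z\kappa(z,y)\,\rd z\,,
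\]
and
\begin{align*}
L[u](y)&:=-(\mu(y)+\beta(y))u(y)+2\int_y^\infty\beta(z)\kappa(y,z)u(z)\,\rd z\,,\\
Q[u,w](y)&:=\mathbf 1_{[y>2y_0]}\int_{y_0}^{y-y_0}\eta(y-z,z)u(y-z)w(z)\,\rd z-2u(y)\int_Y\eta(z,y)w(z)\,\rd z\,.
\end{align*}
Here $\lambda$ is the monomer source, and $\gamma$ and $\mu$ are degradation rates. The rates of growth, splitting, and joining are $\tau$, $\beta$, and $\eta$, the size distribution of the fragments is $\kappa$, and $\nu$ is a saturation parameter.

The case $\eta\equiv0$ is treated in \cite{GPW06,EPW06,SW06,W,LW07}. For the full model, Leis and Walker \cite{LW} proved global existence and uniqueness of classical solutions for bounded rates, and global existence of weak solutions for unbounded rates. They studied the uniqueness of the latter in \cite{LW2}. Later results on coagulation with a prescribed growth speed can be found in \cite{BL20,GLS,SG}.

Our purpose is to simplify the proofs of the two theorems of \cite{LW}. There, \eqref{equ} is handled as a quasilinear problem. This requires hyperbolic evolution operators, two nested fixed point arguments, and a bound for $Q$ in the domain of the transport operator. However, $V$ is a positive scalar, and in the time $s=\int_0^tV$ the whole system is semilinear with a smooth nonlinearity. Local existence, uniqueness, and regularity then follow from textbook results. The device itself is old. Grabosch and Heijmans \cite{GH90} developed it for abstract problems from structured population dynamics, and it is known as ``monomer time'' for addition models. Gabriel \cite{G15} used a different, self-similar rescaling to study the asymptotics of a prion equation without joining.

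For weak solutions we keep the weak $L_1$-compactness method of Stewart \cite{St89}, and our uniform integrability estimate is a condensed form of the one in \cite{W,LW07,LW}. The simplification lies in the approximation and in the control of large sizes. We test only with Lipschitz functions, and so neither $u^0$ nor $\tau$ has to be approximated and no finite speed of propagation is needed. The explicit weight $y^2/(y+R)$ replaces the refined de la Vall\'ee-Poussin theorem. A linear estimate for a moment of order less than one replaces the nonlinear differential inequality for the second moment. Several underlying ideas are borrowed. Tail estimates by weights of linear growth go back to Ball and Carr \cite{BC90}, and the use of the splitting dissipation to bound $\beta u$ to \cite{LW07}. The role of the time-integrated moment in Lemma~\ref{Lmom} is taken from \cite{ELMP}, and concave test functions serve to bound such integrals in the study of gelation \cite{EMP}.

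\section{Main Results}

We write $\R^+:=[0,\infty)$ and $E_0:=L_1(Y,y\rd y)$, with norm $\|\cdot\|_0$ and positive cone $E_0^+$. The following hypotheses are always in force. The constants $\nu,\lambda,\gamma$ are non-negative, all kernels are non-negative and measurable, and
\begin{equation}\label{sym}
\eta(y,z)=\eta(z,y)\,,\qquad \kappa(z,y)=\kappa(y-z,y)\,,\qquad 2\int_0^yz\kappa(z,y)\,\rd z=y\,.
\end{equation}
Relations involving $\mu$, $\beta$, or $\kappa$ are understood almost everywhere. From \eqref{sym} we get
\begin{equation}\label{kap}
\int_0^y\kappa(z,y)\,\rd z=1\,,\qquad 2\int_{y_0}^yz\kappa(z,y)\,\rd z\ge y-2y_0\,,\qquad b\le2y_0\beta\,.
\end{equation}
For a function $\varphi$ on $Y$ we put $\tilde\varphi(y,z):=\varphi(y+z)-\varphi(y)-\varphi(z)$ and
\begin{align*}
D\varphi(y)&:=\varphi(y)-2\int_{y_0}^y\varphi(z)\kappa(z,y)\,\rd z\,,\\
\mathcal Q_\varphi(f)&:=\int_Y\int_Y\tilde\varphi(y,z)\eta(y,z)f(y)f(z)\,\rd z\,\rd y\,.
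\end{align*}
If $\mu$, $\beta$, $\eta$, and $\varphi(y)/y$ are bounded, then Fubini's theorem gives
\begin{equation}\label{dual}
\la\varphi,F[f]\ra=-\la\mu\varphi+\beta D\varphi,f\ra+\mathcal Q_\varphi(f)\,,\qquad f\in E_0\,.
\end{equation}
For $\varphi(y)=y$ we have $\tilde\varphi=0$ and $\beta D\varphi=b$. One therefore expects the balance law
\begin{equation}\label{bal}
v(t)+\la y,u(t)\ra=v^0+\la y,u^0\ra+\int_0^t\big(\lambda-\gamma v-\la y\mu,u\ra\big)\,\rd r\,,\qquad t\ge0\,.
\end{equation}

\subsection{Classical Solutions for Bounded Kernels}

Assume that
\begin{equation}\label{bdd}
\mu,\beta\in L_\infty(Y)\,,\qquad\eta\in L_\infty(Y\times Y)\,,
\end{equation}
and
\begin{equation}\label{tau1}
\tau\in BC^1(Y)\,,\qquad\tau\ge\tau_0>0\,.
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{bdd} and \eqref{tau1}. Let $v^0>0$, and let $u^0\in E_0^+$ satisfy $\partial_yu^0\in E_0$ and $u^0(y_0)=0$. Then \eqref{eqv}-\eqref{AW} has exactly one solution with
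\[
v\in C^1(\R^+)\,,\qquad u\in C^1(\R^+,E_0)\,,\qquad\partial_yu\in C(\R^+,E_0)\,.
\]
It satisfies $v(t)>0$, $u(t)\in E_0^+$, and \eqref{bal} for all $t\ge0$.
\end{theorem}

This is \cite[Theorem~2.1]{LW} without the hypothesis $\eta\in BC^1(Y\times Y)$.

\subsection{Weak Solutions for Unbounded Kernels}

\begin{definition}\label{D1}
Let $v^0>0$ and $u^0\in E_0^+$. A monomer preserving global weak solution to \eqref{eqv}-\eqref{AW} is a pair $(v,u)$ with the following properties.
\begin{itemize}
\item[\rm(i)] The function $v\ge0$ is locally absolutely continuous on $\R^+$, $v(0)=v^0$, and \eqref{eqv} holds almost everywhere.
\item[\rm(ii)] We have $u\in L_{\infty,\mathrm{loc}}(\R^+,E_0^+)$. For each $t>0$ the functions $(\mu+\beta)u$ and $\eta(y,z)u(r,y)u(r,z)$ are integrable on $(0,t)\times Y$ and $(0,t)\times Y\times Y$, respectively, and for all $\varphi\in W_\infty^1(Y)$
\[
\la\varphi,u(t)\ra=\la\varphi,u^0\ra+\int_0^t\big(V\la\tau\varphi',u\ra-\la\mu\varphi+\beta D\varphi,u\ra+\mathcal Q_\varphi(u)\big)\,\rd r\,.
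\]
\item[\rm(iii)] The pair satisfies \eqref{bal}.
\end{itemize}
\end{definition}

In place of \eqref{bdd} and \eqref{tau1} we assume that
\begin{gather}
\mu\text{ and }\beta\text{ are bounded on bounded subsets of }Y\,,\label{loc}\\
\tau\in C([y_0,\infty))\,,\qquad0<\tau_0\le\tau(y)\le\tau_*y\,.\label{tau2}
\end{gather}
For every $S>y_0$ we require
\begin{equation}\label{ui}
m_S(\delta):=\sup_{\substack{E\subset(y_0,S)\\|E|\le\delta}}\ \esssup_{y\in(y_0,S)}\ \beta(y)\int_{y_0}^y\mathbf 1_E(z)\kappa(z,y)\,\rd z\longrightarrow0\quad\text{as }\delta\to0\,,
\end{equation}
and, for some $y_1\in Y$ and $\delta_1>0$,
\begin{equation}\label{spread}
\int_{y_1}^y\Big(1-\frac zy\Big)\kappa(z,y)\,\rd z\ge\delta_1\,,\qquad y\ge2y_1\,.
\end{equation}
The joining rate is subject to
\begin{equation}\label{eta}
\eta(y,z)\le K(y^\alpha z^\rho+y^\rho z^\alpha)\,,\qquad0\le\alpha\le\rho\le1\,,\qquad\theta:=\alpha+\rho\,.
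\end{equation}
When $\theta>1$ we also need constants $B>0$, $\zeta>\theta-1$, and $a\in(0,1)$ with
\begin{equation}\label{strong}
\beta(y)\ge By^\zeta\,,\qquad2\int_{y_0}^yz^2\kappa(z,y)\,\rd z\le ay^2\,,\qquad y\in Y\,.
\end{equation}
Let $E_{0,\mathrm w}$ be $E_0$ with its weak topology.

\begin{theorem}\label{T2}
Assume \eqref{loc}-\eqref{eta}, and also \eqref{strong} if $\theta>1$. For all $v^0>0$ and $u^0\in E_0^+$ there is a monomer preserving global weak solution with $v>0$ and $u\in C(\R^+,E_{0,\mathrm w})$. Moreover, $v\in C^1(\R^+)$ if
\begin{equation}\label{blin}
\esssup_{y\in Y}\,b(y)/y<\infty\,.
\end{equation}
\end{theorem}

This is \cite[Theorem~2.3]{LW}, where $\eta$ is in addition continuous, up to two points. First, the second inequality in \eqref{strong} appears there as $2\int_{y_0}^yz\kappa(z,y)\,\rd z\le ay$. That condition implies ours, but by \eqref{kap} it cannot hold for large $y$. The form \eqref{strong} is the one actually used in \cite{LW}, and it holds for every kernel $\kappa(z,y)=k_0(z/y)/y$ satisfying \eqref{sym}, with $a=2\int_0^1x^2k_0(x)\,\rd x<1$.

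Second, $v\in C^1(\R^+)$ is asserted in \cite{LW} without \eqref{blin}. This is false whenever \eqref{blin} fails, for instance for the admissible kernels $\beta(y)=y^3$ and $\kappa(z,y)=1/y$, which give $b(y)=y_0^2y^2$.

\begin{proposition}\label{Psharp}
If \eqref{blin} fails, then there is $u^0\in E_0^+$ for which no weak solution satisfies both $u\in C(\R^+,E_{0,\mathrm w})$ and $v\in C^1(\R^+)$.
\end{proposition}

Thus Theorem~\ref{T2} yields the statement of \cite{LW} for every choice of rates for which that statement is true. The proof also gives the propagation of moments, obtained in \cite[Proposition~2.4]{LW} for $\theta\le1$, in the whole range $\theta\in[0,2]$.

\begin{proposition}\label{Pmom}
If $u^0\in L_1(Y,y^\sigma\rd y)$ with $\sigma\ge1$, then the solution constructed in Theorem~\ref{T2} satisfies $u\in L_{\infty,\mathrm{loc}}(\R^+,L_1(Y,y^\sigma\rd y))$.
\end{proposition}

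\section{Proof of Theorem~\ref{T1}}

In this section we assume \eqref{bdd} and \eqref{tau2}, and we fix $v^0>0$ and $u^0\in E_0^+$. Observe that \eqref{tau1} implies \eqref{tau2}. The differentiability of $\tau$ and $u^0$ enters only in Subsection~\ref{Sreg}, so the construction will serve for Theorem~\ref{T2} as well.

\subsection{Preliminaries}

By \eqref{sym} and Fubini's theorem,
\begin{equation}\label{LQ}
\|L[f]\|_0\le(\|\mu\|_\infty+2\|\beta\|_\infty)\|f\|_0\,,\qquad\|Q[f,g]\|_0\le\frac4{y_0}\|\eta\|_\infty\|f\|_0\|g\|_0\,.
\end{equation}

We recall the transport semigroup, cf.\ \cite{W}. The function $\Theta(y):=\int_{y_0}^y\rd z/\tau(z)$ maps $Y$ diffeomorphically onto $(0,\infty)$. The flow $\Phi_s(y):=\Theta^{-1}(\Theta(y)+s)$ of $\tau$ satisfies
\begin{equation}\label{flow}
y\le\Phi_s(y)\le e^{\tau_*s}y\,,\qquad\partial_y\Phi_s(y)=\tau(\Phi_s(y))/\tau(y)\,,\qquad s\ge0\,.
\end{equation}
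Let $\mathcal W(s)f$ be the push-forward of $f\in E_0$ under $\Phi_s$, that is,
\begin{equation}\label{push}
\int_E\mathcal W(s)f\,\rd y=\int_{\Phi_s^{-1}(E)}f\,\rd y\,,\qquad E\subset Y\text{ measurable}\,.
\end{equation}
The isometry $f\mapsto(\tau f)\circ\Theta^{-1}$ turns $\mathcal W$ into the right shift on $L_1((0,\infty),\Theta^{-1}(x)\rd x)$. Hence $\mathcal W$ is a positive strongly continuous semigroup on $E_0$, and its generator is $-A$ with
\[
Af:=\partial_y(\tau f)\,,\qquad f\in E_1:=\{f\in E_0\,;\,\partial_y(\tau f)\in E_0\,,\ f(y_0)=0\}\,.
\]
If $\varphi$ is Lipschitz continuous on $Y$, possibly unbounded, then
\begin{equation}\label{ibp}
\la\varphi,Af\ra=-\la\tau\varphi',f\ra\,,\qquad f\in E_1\,.
\end{equation}
Indeed, $\varphi\tau f$ has an integrable derivative, and its limit at infinity is zero because $\varphi\tau f/y$ is integrable.

We use the basic theorem on semilinear equations, see \cite{Segal} and \cite[Theorems~6.1.4 and~6.1.5]{Pazy}. As usual, a mild solution is a continuous solution of the variation-of-constants equation.

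\begin{lemma}\label{Lsemi}
Let $-\mathcal A$ generate a strongly continuous semigroup on a Banach space $X$, and let $G\in C^1(X,X)$ be Lipschitz continuous on bounded sets. For each $x^0\in X$ the problem $\dot x+\mathcal Ax=G(x)$, $x(0)=x^0$, has a unique maximal mild solution $x\in C([0,s^+),X)$. It is unbounded if $s^+<\infty$. If $x^0\in\operatorname{dom}\mathcal A$, then $x$ belongs to $C^1([0,s^+),X)$, takes values in $\operatorname{dom}\mathcal A$, and solves the equation classically.
\end{lemma}

Recall also that a mild solution satisfies $\int_0^sx\in\operatorname{dom}\mathcal A$ and
\begin{equation}\label{integrated}
x(s)+\mathcal A\int_0^sx(r)\,\rd r=x^0+\int_0^sG(x(r))\,\rd r\,.
\end{equation}

\subsection{Local Existence}

We divide \eqref{eqv} and \eqref{equ} by $V$ and use $\xi=\log v$ as an unknown. For $x=(\xi,U)\in X:=\R\times E_0$ let
\[
q(x):=e^{-\xi}\big(1+\nu\la y,U\ra\big)\,,
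\]
which stands for $1/V$, and consider
\begin{equation}\label{semi}
\begin{aligned}
\dot\xi&=e^{-\xi}\Big(q(x)\big(\lambda-\gamma e^\xi+\la b,U\ra\big)-\la\tau,U\ra\Big)\,,&\xi(0)&=\log v^0\,,\\
\dot U+AU&=q(x)F[U]\,,&U(0)&=u^0\,.
\end{aligned}
\end{equation}
By \eqref{LQ}, the right-hand side $G(x)$ is built by sums and products from $e^{\pm\xi}$ and bounded linear and bilinear maps. So Lemma~\ref{Lsemi} applies with $\mathcal A:=\operatorname{diag}(0,A)$ and gives a maximal mild solution $x=(\xi,U)$ on $[0,s^+)$.

This solution stays in the closed convex cone $X^+:=\R\times E_0^+$. Indeed, let $x(s_1)\in X^+$ and let $\mathbb B$ be a closed ball centered at $x(s_1)$. On $\mathbb B\cap X^+$ the function $q$ is positive and bounded, and
\[
F[U]\ge-\big(\|\mu+\beta\|_\infty+2\|\eta\|_\infty\|U\|_0/y_0\big)U\,.
\]
Hence $G+\omega\,\mathrm{id}$ maps $\mathbb B\cap X^+$ into $X^+$ for large $\omega$. Adding $\omega x$ to both sides of \eqref{semi} does not change its mild solutions. On a short interval to the right of $s_1$, the Picard iterates of the modified equation stay in $\mathbb B$, hence in $X^+$, and converge to $x$. As $X^+$ is closed, $x$ never leaves it.

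In particular $q(x(s))>0$, so $\mathsf t(s):=\int_0^sq(x(r))\,\rd r$ is a $C^1$-diffeomorphism of $[0,s^+)$ onto an interval $[0,t^+)$. We denote its inverse by $\mathsf s$ and define
\begin{equation}\label{def}
v(t):=e^{\xi(\mathsf s(t))}>0\,,\qquad u(t):=U(\mathsf s(t))\in E_0^+\,,\qquad0\le t<t^+\,.
\end{equation}
Then $\mathsf s'=1/q(x(\mathsf s))=V$.

\subsection{Global Existence}

\begin{proposition}\label{P1}
We have $t^+=\infty$. The functions $v\in C^1(\R^+)$ and $u\in C(\R^+,E_0^+)$ satisfy \eqref{eqv}, \eqref{bal},
\begin{equation}\label{duh}
u(t)=\mathcal W(\mathsf s(t))u^0+\int_0^t\mathcal W\big(\mathsf s(t)-\mathsf s(r)\big)F[u(r)]\,\rd r\,,
\end{equation}
and, for every Lipschitz continuous $\varphi$,
\begin{equation}\label{test}
\frac{\rd}{\rd t}\la\varphi,u\ra=V\la\tau\varphi',u\ra-\la\mu\varphi+\beta D\varphi,u\ra+\mathcal Q_\varphi(u)\,.
\end{equation}
For $0\le t\le T$ and $M:=v^0+\|u^0\|_0+\lambda T$ we have
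\begin{equation}\label{apr}
v(t)+\|u(t)\|_0+\int_0^t\la y\mu,u\ra\,\rd r\le M\,,\qquad v(t)\ge v^0e^{-(\gamma+\tau_*M)T}\,.
\end{equation}
\end{proposition}

\begin{proof}
We first work on $[0,t^+)$. Since $\mathsf s'=V=1/q$, the first equation in \eqref{semi} becomes \eqref{eqv}, and the variation-of-constants formula for $U$ becomes \eqref{duh}. By \eqref{integrated} and \eqref{ibp}, the function $\la\varphi,U\ra$ has the continuous derivative $\la\tau\varphi',U\ra+q\la\varphi,F[U]\ra$. Together with \eqref{dual} this gives \eqref{test}. Adding \eqref{test} with $\varphi(y)=y$ to \eqref{eqv} yields \eqref{bal}, and hence the first bound in \eqref{apr}. As $V\le v$, we then have $v'\ge-(\gamma+\tau_*M)v$, which gives the second.

Suppose that $t^+<\infty$ and take $T=t^+$. Then $s^+=\int_0^{t^+}V\,\rd t\le Mt^+<\infty$, while $x$ is bounded on $[0,s^+)$ by \eqref{apr}. This contradicts Lemma~\ref{Lsemi}.
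\end{proof}

\subsection{Regularity and Uniqueness}\label{Sreg}

Under the hypotheses of Theorem~\ref{T1} we have $u^0\in E_1$, so $x$ solves \eqref{semi} classically. By \eqref{def}, $u\in C^1(\R^+,E_0)$ takes values in $E_1$ and solves \eqref{equ}. Consequently $Au=(F[u]-u')/V$ and $\partial_yu=(Au-\tau'u)/\tau$ belong to $C(\R^+,E_0)$.

Let $(\hat v,\hat u)$ be another solution in this class, with speed $\hat V$. Let $J$ be the largest interval containing $0$ on which $\hat v$ and $\hat V$ are positive, and put $\hat{\mathsf s}(t):=\int_0^t\hat V\,\rd r$ for $t\in J$. Then $(\log\hat v,\hat u)\circ\hat{\mathsf s}^{-1}$ is a classical, hence mild, solution to \eqref{semi}, and so it is a restriction of $x$. It follows that $(\hat{\mathsf s}^{-1})'=q(x)=\mathsf t'$. Therefore $\hat{\mathsf s}=\mathsf s$ and $(\hat v,\hat u)=(v,u)$ on $J$. Since $v$ and $V$ are positive on all of $\R^+$, continuity forces $J=\R^+$. Theorem~\ref{T1} is proved.\qed

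\section{Proof of Theorem~\ref{T2}}

We now adopt the hypotheses of Theorem~\ref{T2}. We fix $T>0$ and take $M$ as in Proposition~\ref{P1}. Constants $c$ may depend on $T$, the rates, and the initial values, but not on $n$ or $t\in[0,T]$. Any further dependence is indicated. From \eqref{eta} we only use the consequences
\begin{equation}\label{eta2}
\eta(y,z)\le2Kyz^{\theta-1}\quad\text{for }z\le y\,,\qquad\eta(y,z)\le cyz\quad\text{for all }y,z\in Y\,.
\end{equation}

\subsection{Approximation by Bounded Kernels}

For an integer $n>y_0$ let $\chi_n:=\mathbf 1_{(y_0,n)}$. Let $(v_n,u_n)$ be given by Proposition~\ref{P1} for the rates $\chi_n\mu$, $\chi_n\beta$, and $\chi_n(y)\chi_n(z)\eta(y,z)$, with $\tau$, $v^0$, and $u^0$ unchanged. Put $w_n:=\chi_nu_n$. The truncated reaction term is then $F[w_n]$. Thus, for Lipschitz continuous $\varphi$,
\begin{align}
v_n'&=\lambda-\gamma v_n-V_n\la\tau,u_n\ra+\la b,w_n\ra\,,\label{vn}\\
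\frac{\rd}{\rd t}\la\varphi,u_n\ra&=V_n\la\tau\varphi',u_n\ra-\la\mu\varphi+\beta D\varphi,w_n\ra+\mathcal Q_\varphi(w_n)\,,\label{un}
\end{align}
and, for $t\in[0,T]$,
\begin{equation}\label{aprn}
0<V_n(t)\le v_n(t)\,,\qquad v_n(t)+\|u_n(t)\|_0+\int_0^t\la y\mu,w_n\ra\,\rd r\le M\,.
\end{equation}

\begin{lemma}\label{Lmom}
We have $\int_0^T\la y^\theta,w_n\ra\,\rd t\le c$.
\end{lemma}

\begin{proof}
For $\theta\le1$ this follows from \eqref{aprn}. For $\theta>1$ choose $p\in(0,1)$ with $p+\zeta\ge\theta$, and let $\varphi(y):=y^p$. The convex function $x^{p-1}$ lies above its tangent at $1$, so $x^p\ge(2-p)x-(1-p)x^2$ for $x>0$. Taking $x=z/y$ and using \eqref{kap} and \eqref{strong}, we find
\[
-D\varphi(y)\ge y^p\Big((1-p)(1-a)-\frac{4y_0}y\Big)\,.
\]
Moreover $\tilde\varphi(y,z)\ge-z^p$. By symmetry $\mathcal Q_\varphi$ is twice the integral over $\{z\le y\}$, so \eqref{eta2} gives $\mathcal Q_\varphi(w_n)\ge-4KM\la y^{p+\theta-1},w_n\ra$. With $c_0:=B(1-p)(1-a)/2$ we have
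\[
-\beta(y)D\varphi(y)-4KMy^{p+\theta-1}\ge c_0y^{p+\zeta}-c\,,\qquad y\in Y\,.
\]
This holds for large $y$ because $\beta(y)\ge By^\zeta$ and $\zeta>\theta-1$, and for the remaining $y$ by \eqref{loc}. The transport term in \eqref{un} is non-negative. Hence, by \eqref{aprn},
\[
c_0\int_0^T\la y^{p+\zeta},w_n\ra\,\rd t\le\la y^p,u_n(T)\ra+\int_0^T\la y^p\mu+c,w_n\ra\,\rd t\le c\,.\qedhere
\]
\end{proof}

The next lemma is the main estimate. The point is that its constant does not depend on the weight.

\begin{lemma}\label{Lweight}
Let $\sigma\ge1$, and let $\varphi>0$ be Lipschitz continuous on $Y$ with $\varphi(y)/y$ non-decreasing and $\varphi(y)/y^\sigma$ non-increasing. Then $D\varphi\ge0$ and
\[
\la\varphi,u_n(t)\ra+\int_0^t\la\mu\varphi+\beta D\varphi,w_n\ra\,\rd r\le c(\sigma)\la\varphi,u^0\ra\,,\qquad t\in[0,T]\,.
\]
\end{lemma}

\begin{proof}
By \eqref{sym} and the first monotonicity property,
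\begin{equation}\label{diss}
D\varphi(y)\ge2\int_{y_0}^y\Big(\frac{\varphi(y)}y-\frac{\varphi(z)}z\Big)z\kappa(z,y)\,\rd z\ge0\,.
\end{equation}
The second property gives $y\varphi'(y)\le\sigma\varphi(y)$ and
\[
\tilde\varphi(y,z)\le\Big(\Big(1+\frac zy\Big)^\sigma-1\Big)\varphi(y)\le2^\sigma\frac zy\,\varphi(y)\,,\qquad z\le y\,.
\]
Thus \eqref{eta2}, \eqref{un}, and \eqref{aprn} yield
\[
\frac{\rd}{\rd t}\la\varphi,u_n\ra+\la\mu\varphi+\beta D\varphi,w_n\ra\le\big(\sigma\tau_*M+2^{\sigma+2}K\la y^\theta,w_n\ra\big)\la\varphi,u_n\ra\,.
\]
We conclude by Gronwall's lemma and Lemma~\ref{Lmom}.
\end{proof}

\begin{corollary}\label{Ctail}
There are numbers $\varepsilon(R)$, independent of $n$ and tending to $0$ as $R\to\infty$, such that
\[
\sup_{t\in[0,T]}\int_R^\infty yu_n(t,y)\,\rd y+\int_0^T\int_R^\infty(y\mu+\beta)w_n\,\rd y\,\rd t\le\varepsilon(R)\,,\qquad R\ge2y_1\,.
\]
\end{corollary}

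\begin{proof}
We apply Lemma~\ref{Lweight} with $\sigma=2$ to $\varphi_R(y):=y^2/(y+R)$. For $y\ge R\ge2y_1$ we have $\varphi_R(y)\ge y/2$ and, by \eqref{diss} and \eqref{spread},
\[
D\varphi_R(y)\ge\frac{2y}{y+R}\int_{y_1}^y\frac{Rz}{z+R}\Big(1-\frac zy\Big)\kappa(z,y)\,\rd z\ge\frac{y_1\delta_1}2\,.
\]
So we may take $\varepsilon(R):=c\la\varphi_R,u^0\ra$. This tends to $0$ by dominated convergence, since $\varphi_R(y)\le y$ and $\varphi_R\to0$ pointwise.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{P2}
The functions $u_n(t)$, for all $n$ and $t\in[0,T]$, lie in a weakly compact subset $\mathcal K_T$ of $E_0^+$.
\end{proposition}

\begin{proof}
Fix $R\ge2y_1$ and consider the continuous seminorms
\[
N_\delta(f):=\sup\Big\{\int_E|f|\,\rd y\,;\,E\subset(y_0,R)\,,\ |E|\le\delta\Big\}\,,\qquad f\in E_0\,.
\]
In view of \eqref{aprn}, Corollary~\ref{Ctail}, and the Dunford-Pettis theorem, it suffices to prove that
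\begin{equation}\label{UI}
\lim_{\delta\to0}\ \sup_n\ \sup_{t\in[0,T]}N_\delta(u_n(t))=0\,.
\end{equation}
Let $E\subset(y_0,R)$ with $|E|\le\delta$, and let $k\ge\tau_*R/\tau_0$ be an integer. By \eqref{flow}, the set $\Phi_s^{-1}(E)$ lies in $(y_0,R)$ and has measure at most $k\delta$. Cutting it into $k$ pieces and using \eqref{push}, we obtain $N_\delta(\mathcal W(s)f)\le kN_\delta(f)$ for $f\in E_0^+$ and $s\ge0$. Let $P_n\ge0$ be the sum of the two gain terms in $F[w_n]$. As $F[w_n]\le P_n$, formula \eqref{duh} gives
\[
N_\delta(u_n(t))\le kN_\delta(u^0)+k\int_0^tN_\delta(P_n(r))\,\rd r\,.
\]
For any $S\ge R$,
\begin{align*}
\int_EP_n\,\rd y&=2\int_Y\beta(y)w_n(y)\int_{y_0}^y\mathbf 1_E(z)\kappa(z,y)\,\rd z\,\rd y\\
&\qquad+\int_Yw_n(z)\int_{(E-z)\cap Y}\eta(y,z)w_n(y)\,\rd y\,\rd z\\
&\le c\,m_S(\delta)+2\int_S^\infty\beta w_n\,\rd y+cR\,N_\delta(u_n)\,.
\end{align*}
Here we split the first integral at $y=S$ and used \eqref{ui} and \eqref{kap}. In the second we used \eqref{eta2} and the fact that $(E-z)\cap Y$ is a subset of $(y_0,R)$ of measure at most $\delta$. Corollary~\ref{Ctail} and Gronwall's lemma now give
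\[
N_\delta(u_n(t))\le c(R)\big(N_\delta(u^0)+m_S(\delta)+\varepsilon(S)\big)\,.
\]
Letting first $\delta\to0$ and then $S\to\infty$, we obtain \eqref{UI}.
\end{proof}

\begin{lemma}\label{Lconv}
There are $v\in C(\R^+)$ and a non-negative $u\in C(\R^+,E_{0,\mathrm w})$ such that, along a subsequence and for every $t\ge0$,
\[
v_n(t)\to v(t)\,,\qquad u_n(t)\rightharpoonup u(t)\quad\text{and}\quad w_n(t)\rightharpoonup u(t)\quad\text{in }E_0\,.
\]
\end{lemma}

\begin{proof}
For $\varphi\in W_\infty^1(Y)$, we infer from \eqref{kap}, \eqref{tau2}, and \eqref{eta2} that
\begin{equation}\label{coef}
|\tau\varphi'|\le c(\varphi)y\,,\quad|\mu\varphi+\beta D\varphi|+b\le c(\varphi)(y\mu+\beta)\,,\quad|\tilde\varphi|\eta\le c(\varphi)yz\,.
\end{equation}
So the right-hand sides of \eqref{vn} and \eqref{un} are bounded in modulus by $c(\varphi)(1+\la y\mu+\beta,w_n\ra)$. By \eqref{loc} and Corollary~\ref{Ctail}, the integral of this bound over a subinterval of $[0,T]$ of length $h$ is at most $c(\varphi,R)h+c(\varphi)\varepsilon(R)$ for every $R\ge2y_1$. Hence $(v_n)$ and $(\la\varphi,u_n\ra)$ are equicontinuous on $[0,T]$.

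Choose a sequence $(\varphi_j)$ in $C_c^\infty(Y)$ that separates the points of $E_0$. On the weakly compact set $\mathcal K_T$, the weak topology is induced by the metric $\sum_j2^{-j}\min\{1,|\la\varphi_j,f-g\ra|\}$, and $(u_n)$ is equicontinuous for this metric. The Arzel\`a-Ascoli theorem and a diagonal argument in $T$ give the convergence of $v_n$ and $u_n$. Finally, $\|u_n(t)-w_n(t)\|_0\le\varepsilon(n)\to0$ for $t\in[0,T]$.
\end{proof}

\subsection{Passage to the Limit}

We integrate \eqref{vn} and \eqref{un} over $(0,t)$, where $t\le T$ and $\varphi\in W_\infty^1(Y)$, and let $n\to\infty$ along the subsequence. By Lemma~\ref{Lconv}, the quantities $V_n$, $\la\tau,u_n\ra$, and $\la\tau\varphi',u_n\ra$ converge at every time. They are uniformly bounded, so the transport terms converge.

Next, let $|\psi|\le c(\psi)(y\mu+\beta)$. Then $\psi$ is bounded on $(y_0,R)$, and therefore
\begin{equation}\label{lin}
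\int_0^t\int_{y_0}^R\psi w_n\,\rd y\,\rd r\longrightarrow\int_0^t\int_{y_0}^R\psi u\,\rd y\,\rd r\,,\qquad R<\infty\,.
\end{equation}
Taking $\psi=(y\mu+\beta)\mathbf 1_{(S,\infty)}$ and letting $R\to\infty$, we get $\int_0^T\int_S^\infty(y\mu+\beta)u\,\rd y\,\rd r\le\varepsilon(S)$ for $S\ge2y_1$. Thus $(y\mu+\beta)u$ is integrable on $(0,T)\times Y$, and by Corollary~\ref{Ctail} the convergence \eqref{lin} holds for $R=\infty$ as well. By \eqref{coef} this covers the terms with $\psi=\mu\varphi+\beta D\varphi$, $\psi=b$, and $\psi=y\mu$.

For the joining term, the integrability required in Definition~\ref{D1} follows from \eqref{eta2} and $\|u(r)\|_0\le M$. At a fixed time put
\[
H_n(y):=\frac1y\int_Y\tilde\varphi(y,z)\eta(y,z)w_n(z)\,\rd z\,,
\]
and define $H$ in the same way with $u$ in place of $w_n$. By \eqref{coef} and Lemma~\ref{Lconv}, the functions $H_n$ are uniformly bounded and converge pointwise to $H$. We have
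\[
\mathcal Q_\varphi(w_n)-\mathcal Q_\varphi(u)=\la y(H_n-H),w_n\ra+\la yH,w_n-u\ra\,.
\]
The last term tends to $0$ by weak convergence. By Egorov's theorem, $H_n\to H$ uniformly on $(y_0,R)$ outside a set of measure at most $\delta$. The first term is thus bounded in modulus by $o(1)+c(\varphi)(RN_\delta(u_n)+\varepsilon(R))$, and it tends to $0$ by \eqref{UI} and Corollary~\ref{Ctail}. Since $|\mathcal Q_\varphi(w_n)|\le c(\varphi)$, the time integrals converge too.

We have obtained (ii) of Definition~\ref{D1} and the identity
\[
v(t)=v^0+\int_0^t\big(\lambda-\gamma v-V\la\tau,u\ra+\la b,u\ra\big)\,\rd r\,,
\]
which gives (i). The balance law for $(v_n,u_n)$ passes to the limit by Lemma~\ref{Lconv} and the case $\psi=y\mu$ above, and this gives (iii). The lower bound in \eqref{apr} shows that $v>0$. If \eqref{blin} holds, then $y$, $\tau$, and $b$ all define bounded functionals on $E_0$. The last integrand is then continuous, and $v\in C^1(\R^+)$. Theorem~\ref{T2} is proved.\qed

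\subsection{Proof of Proposition~\ref{Psharp}}

If \eqref{blin} fails, there are $f_j\in E_0^+$ with $\|f_j\|_0=1$ and $\la b,f_j\ra\ge2^j$. Then $u^0:=\sum_{j\ge1}2^{-j}f_j\in E_0^+$ satisfies $\la b,u^0\ra=\infty$. Suppose that $(v,u)$ is a weak solution with $u\in C(\R^+,E_{0,\mathrm w})$ and $v\in C^1(\R^+)$. By \eqref{eqv} there is a constant $C$ with $\la b,u(t)\ra\le C$ for almost all $t\in(0,1)$. Letting $t\to0$ through such times gives $\la\min\{b,j\},u^0\ra\le C$ for all $j$. Hence $\la b,u^0\ra\le C$, a contradiction.\qed

\subsection{Proof of Proposition~\ref{Pmom}}

Lemma~\ref{Lweight} applies to $\varphi(y):=y\min\{y,R\}^{\sigma-1}$. Letting $n\to\infty$ and then $R\to\infty$, we obtain $\la y^\sigma,u(t)\ra\le c(\sigma)\la y^\sigma,u^0\ra$ for $t\in[0,T]$.\qed

\end{document}
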